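\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\BK}{\mathrm{BK}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\tom}{\tilde\omega}
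\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Mazur--Tate inclusions for Rankin--Selberg convolutions]{A short proof of Mazur--Tate type inclusions in the Rankin--Selberg setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cauchi and Lei attached Theta elements to the Rankin--Selberg convolution of two modular forms and related them to the Fitting ideals of dual Selmer groups at finite cyclotomic layers. We give a shorter proof of their two main theorems, by a single argument for the ordinary and the supersingular case. We enlarge the local condition over the cyclotomic $\Zp$-extension by that of the given layer, which turns the problem into a comparison of characteristic ideals.

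The proof needs neither a control theorem nor the integral structure of local points. It also removes a hypothesis on a local degree from the supersingular theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Refined conjectures at finite layers}
Let $p$ be an odd prime, $K_\infty$ the cyclotomic $\Zp$-extension of $\QQ$, and $K_n$ its subfield of degree $p^n$. For an elliptic curve over $\QQ$, the \emph{weak main conjecture} of Mazur and Tate \cite[Conjecture~3]{MT} predicts that the modular element over $K_n$ lies in the Fitting ideal of the dual Selmer group over $K_n$. Kim and Kurihara \cite[Theorem~1.14]{KK} proved this under mild hypotheses. They start from one divisibility in an Iwasawa main conjecture over $K_\infty$ and descend to $K_n$. The descent is delicate because Fitting ideals, unlike characteristic ideals, detect finite errors.

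\subsection{The work of Cauchi and Lei}\label{sec:setup}
Let $f$ and $g$ be cuspidal newforms of weights $k_f+2>k_g+2\ge1$, characters $\epsilon_f,\epsilon_g$ and levels $N_f,N_g$ prime to $p$. The roots of their Hecke polynomials at $p$ are written $\alpha\ne\beta$ for $f$ and $\alpha_g\ne\beta_g$ for $g$. Fix a finite extension $L/\Qp$ containing these roots and the coefficients of both forms, with ring of integers $\cO$, and put $\Lambda_n=\cO[\Gal(K_n/\QQ)]$. Let $V=V_f\otimes V_g$ be the product of Deligne's representations, $T=T_f\otimes T_g$ the lattice chosen in \cite[\S2.2]{CL}, and $A=V/T$.

For $k_g+1\le j\le k_f$, Cauchi and Lei \cite{CL} define Theta elements $\Theta_{j,n}$ and $\Theta^\pm_{j,n}$, which we recall in \S\ref{sec:theta}, and they extend the method of Kim and Kurihara to $A(1+j)$. The aim of this article is to reprove their Theorems~A and~B more simply. We start from the same divisibilities over $K_\infty$ as they do: the theorem of Kings, Loeffler and Zerbes in the ordinary case, and a hypothesis in the supersingular case.

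\subsection{Main theorems: the ordinary setting}
We work under the hypotheses of \cite[\S6.1]{CL}.
\begin{description}
\item[(H.Ord)] Both forms are $p$-ordinary and residually irreducible, $f$ is not CM, $\epsilon_f\epsilon_g\ne1$ and $(N_f,N_g)=1$. If $g$ is CM of weight at least $2$, then $\epsilon_g$ is neither trivial nor the character of its CM field. The prime $p$ is sufficiently large; in particular, the big image condition Hyp(BI) of \cite[\S11.1]{KLZ} holds.
\end{description}
Let $\alpha$ be the unit root, $\cX^\Gr_{j,n}$ the dual Greenberg Selmer group of $A(1+j)$ over $K_n$, and $\nu_n:\Lambda_{n-1}\to\Lambda_n$ the trace map.

\begin{lthm}[proved in \S\ref{sec:ord}]\label{thmA}
Assume \textup{\textbf{(H.Ord)}}. Suppose that $(f,g,j)$ is non-anomalous and that $L_p(f_\alpha,g)(\theta\chi_{\mathrm{cyc}}^j)\ne0$ for some finite order character $\theta$ of $\Gal(K_\infty/\QQ)$. Then $\Theta_{j,0}\in\Fitt_{\Lambda_0}\cX^\Gr_{j,0}$ and, for $n\ge1$,
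\[
(\Theta_{j,n})=\bigl(\Theta_{j,n},\nu_n(\Theta_{j,n-1})\bigr)\subseteq\Fitt_{\Lambda_n}\cX^\Gr_{j,n}.
\]
\end{lthm}

\subsection{Main theorems: the supersingular setting}\label{sec:intross}
Suppose now that $f$ comes from an elliptic curve $E/\QQ$ with $a_p(E)=0$, so that $g$ has weight one and $j=0$. Let $\cX^\pm_\infty$ be the duals of the signed Selmer groups $\Sel_{\pm\pm}(K_\infty,A(1))$ and let $L^{\pm\pm}$ be the signed $p$-adic $L$-functions, the two signs being always equal. Write $\Lambda=\varprojlim\Lambda_n$, and let $\cX_n^\BK$ be the dual Bloch--Kato Selmer group of $A(1)$ over $K_n$.

\begin{lthm}[proved in \S\ref{sec:ss}]\label{thmB}
Suppose that $L^{\pm\pm}\in\Char_\Lambda\cX_\infty^\pm$. Then, for all $n\ge0$,
\[
\Fitt_{\Lambda_n}\cX_n^\BK\supseteq
\begin{cases}
(p\Theta^+_{0,n},\ \Theta^-_{0,n})&\text{if $n$ is even,}\\
(\Theta^+_{0,n},\ p\Theta^-_{0,n})&\text{if $n$ is odd.}
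\end{cases}
\]
The assertion for each sign uses only the hypothesis for that sign.
\end{lthm}

This is \cite[Theorem~B]{CL} without the hypothesis \textbf{(H.Kim)}, which asks that the splitting field of $V_g|_{G_{\Qp}}$ have degree not divisible by $4$.

The proof in \cite{CL} first shows that $\cX^\pm_\infty$ has no non-zero finite submodule. It then introduces signed Selmer groups over $K_n$ and proves a control theorem for them. Finally it compares them with $\cX_n^\BK$, using the integral structure of the local points \cite{Kob,IP,KO} and a computation of Fitting ideals over $\Lambda_n$ from \cite{KK}.

We need only the first step, applied to a different Selmer group. Let $\cL$ be the Greenberg or signed local condition at $p$ over $K_\infty$, and let $\cF$ be the local condition at $p$ over $K_n$. Both are divisible, and hence so is
\[
\cL'=\cL+\res\cF .
\]
Divisibility forces the Fitting and characteristic ideals of the dual Selmer group of $\cL'$ to coincide. By construction, this module surjects onto the dual Selmer group over $K_n$. It remains to bound the characteristic ideal of the dual of $\cL'/\cL$, which is a question about $L$-vector spaces.

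\subsection{Selmer groups of elliptic curves}\label{sec:introEC}
Let $E/\QQ$ be a non-CM elliptic curve and $\rho$ an odd irreducible two-dimensional Artin representation, with splitting field $F$. Write $N_E,N_\rho$ for the conductors and suppose that $p\nmid N_EN_\rho[F:\QQ]$. Take $f$ and $g$ with $A(1)\cong E[p^\infty]\otimes\rho^*$, and let $\cX_n(E)_{(\rho)}$ be the dual of the $\rho$-isotypic part of the $p^\infty$-Selmer group of $E$ over $FK_n$.

\begin{lthm}[proved in \S\ref{sec:EC}]\label{thmC}\leavevmode
\begin{itemize}
\item[(i)] Let $E$ be ordinary at $p\ge5$. Suppose that $(N_E,N_\rho)=1$, that $G_\QQ\to\operatorname{Aut}(T_pE)$ is onto, that the eigenvalues of $\rho(\mathrm{Frob}_p)$ are residually distinct, and that $(f,g,0)$ is non-anomalous. If $L(E,\rho,\theta^{-1},1)\ne0$ for some finite order character $\theta$ of $\Gal(K_\infty/\QQ)$, then $\Theta_{0,n}\in\Fitt_{\Lambda_n}\cX_n(E)_{(\rho)}$ for all $n\ge0$.
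\item[(ii)] If $a_p(E)=0$, then Theorem~\ref{thmB} holds with $\cX_n(E)_{(\rho)}$ in place of $\cX_n^\BK$.
\end{itemize}
\end{lthm}

In \cite[Theorem~C(ii)]{CL}, the signed divisibility is obtained from the non-vanishing of an $L$-value by quoting \cite{BLLV}. The divisibility in that paper is stated for two non-ordinary forms and with $p$ inverted, so we keep it as an explicit hypothesis in (ii) and do not claim to prove it. The bounds on Mordell--Weil ranks in \cite[Corollary~D]{CL} are deduced from these inclusions by \cite[Proposition~3]{MT}.

\subsection{Related work}
The equality of Fitting and characteristic ideals that we use is due to Greenberg \cite[Proposition~4.1.1]{Gre16}. We prove the case we need in full, by his twisting argument \cite[Proposition~4.14]{Gre99}. Our contribution is to apply it to $\cL'$. The route of Kim and Kurihara is also the one taken in the anticyclotomic results of Kim \cite{Kim} and Shii \cite{Shii}. Kataoka \cite{Kat} and Bullach and Honnor \cite{BH} treat elliptic curves over more general abelian fields by equivariant methods.

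Closest in spirit to our argument is the work of Emerton, Pollack and Weston \cite{EPW} on a single modular form, which builds on the algebraic theta elements of Perrin-Riou and of Pollack \cite{Pol05}. It too reaches finite-layer Fitting ideals without a control theorem. It does so by constructing a system of integral local cohomology classes, and no such classes are needed here.

\section{Notation}

\subsection{Iwasawa algebras}
Let $\varpi$ be a uniformizer of $\cO$, let $\gamma$ be a topological generator of $\Gamma=\Gal(K_\infty/\QQ)$, and let $G_n=\Gal(K_n/\QQ)$. We identify $\Lambda$ with $\cO[[X]]$ by $\gamma=1+X$, and write $\cH$ for the ring of power series over $L$ converging on the open unit disc. Put $\omega_n=\gamma^{p^n}-1$, $\Phi_m=\omega_m/\omega_{m-1}$ for $m\ge1$, and
\[
\tom_n^\pm=\prod_{\substack{1\le m\le n\\(-1)^m=\pm1}}\Phi_m .
\]
Thus $\Lambda/\omega_n=\Lambda_n$, $\cH/\omega_n=L[G_n]$, and $\nu_n$ is multiplication by $\Phi_n$.

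The Pontryagin dual of $M$ is $M^\vee$. Our arguments apply to either convention for the action of $\Gamma$ on $M^\vee$, since $\gamma\mapsto\gamma^{-1}$ preserves each ideal $(\Phi_m)$. ``Divisible'' means $p$-divisible. The characteristic ideal of a non-torsion $\Lambda$-module is zero, as is its Fitting ideal. We use three standard facts.
\begin{itemize}
\item[(A1)] If a finitely generated $\Lambda$-module $M$ surjects onto a $\Lambda_n$-module $N$, then $\Fitt_\Lambda M$ maps into $\Fitt_{\Lambda_n}N$.
\item[(A2)] If a non-unit of $\Lambda$ acts injectively on a finitely generated torsion module $M$, then $\Fitt_\Lambda M=\Char_\Lambda M$. Indeed, $M$ has projective dimension at most one by the Auslander--Buchsbaum formula. It is therefore presented by a square matrix, whose determinant generates both ideals.
\item[(A3)] Let $M$ be a cofinitely generated $\Lambda$-module. For all but finitely many $x$ in any set of pairwise coprime distinguished polynomials, $M/xM$ is finite and $\corank_\cO M[x]=\deg x\cdot\corank_\Lambda M$. This follows from the structure theorem.
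\end{itemize}

\subsection{Galois cohomology}\label{sec:galois}
Let $\Sigma$ be a finite set of places containing $\infty$ and the primes dividing $pN_fN_g$, and let $G=\Gal(\QQ_\Sigma/\QQ)$. Let $B$ be a discrete $\cO[G]$-module isomorphic to $(L/\cO)^r$ over $\cO$. Put $B^D=\Hom(B,\mu_{p^\infty})$, and let $d$ be the corank of the $(-1)$-eigenspace of complex conjugation on $B$. For $B=A(1+j)$ we have $r=4$ and $d=2$, because $V_f$ and $V_g$ are odd. For $n\le\infty$, we write $K_{n,p}=K_n\Qp$.
\begin{itemize}
\item[(G1)] We have $\sum_{i=0}^2(-1)^{i+1}\corank_\cO H^i(G,B)=d$. The group $H^2(G,B)$ is divisible, since $\operatorname{cd}_pG\le2$. See \cite[(8.7.4), (8.3.18)]{NSW}.
\item[(G2)] The Poitou--Tate sequence \cite[(8.6.10)]{NSW} is exact:
\[
H^1(G,B)\to\bigoplus_{\ell\in\Sigma}H^1(\QQ_\ell,B)\to H^1(G,B^D)^\vee\to H^2(G,B).
\]
\item[(G3)] The $\Lambda$-modules $H^1(\QQ_\Sigma/K_\infty,B)$ and $\bigoplus_{w\mid\ell}H^1(K_{\infty,w},B)$ are cofinitely generated. The latter has corank $0$ if $\ell\ne p$ and corank $r$ if $\ell=p$ \cite[Propositions~1--3]{Gre89}. Moreover $H^1(K_{\infty,p},B)$ is divisible, since $\operatorname{cd}_pK_{\infty,p}\le1$ \cite[(7.1.8)]{NSW}. The assertions at $p$ only require an action of $G_{\Qp}$ on $B$.
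\end{itemize}

\section{Theta elements}\label{sec:theta}

In this section we recall the analytic objects of \cite{CL} and write each Theta element as an explicit multiple of a $p$-adic $L$-function.

\subsection{Definitions}
For $\lambda\in\{\alpha,\beta\}$, let $\lambda'$ be the other root. Let $\BF_\lambda$ be the Beilinson--Flach class \cite{LZ} attached to the roots $(\lambda,\beta_g)$. Let $R_\lambda$ be Perrin-Riou's regulator paired with the Frobenius eigenvector attached to $(\lambda,\alpha_g)$, normalized as in \cite[\S3.1]{CL}, then twisted by $\chi_{\mathrm{cyc}}^j$ and projected to $\cH$. Set
\[
L_\lambda=R_\lambda(\BF_\lambda),\qquad L^?_\lambda=R_{\lambda'}(\BF_\lambda).
\]
In particular, $L_\lambda(\theta)=L_p(f_\lambda,g)(\theta\chi_{\mathrm{cyc}}^j)$ for characters $\theta$ of $\Gamma$.

\begin{defn}[{\cite[\S3.2]{CL}}]
According as $\alpha\ne-\beta$ or $\alpha=-\beta$, one defines in $L[G_n]$
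\[
\Theta_{j,n}=\frac{\beta^{2n+4}L_\beta-\alpha^{2n+4}L_\alpha}{\beta^2-\alpha^2}
\quad\text{or}\quad
\Theta^\pm_{j,n}=\frac{\alpha^{2n+2}}4\bigl(L_\alpha+L_\beta\pm(L^?_\alpha+L^?_\beta)\bigr).
\]
\end{defn}

\subsection{The ordinary case}
Let $f$ and $g$ be ordinary, with unit roots $\alpha$ and $\alpha_g$. Put $\cE(\lambda)=e(\lambda)/\delta(\lambda)$, where
\[
e(\lambda)=\prod_{\mu\in\{\alpha_g,\beta_g\}}\Bigl(1-\frac{p^j}{\lambda\mu}\Bigr)\Bigl(1-\frac{\lambda'\mu}{p^{1+j}}\Bigr),\qquad
\delta(\lambda)=\Bigl(1-\frac{\lambda'}{p\lambda}\Bigr)\Bigl(1-\frac{\lambda'}{\lambda}\Bigr).
\]
The triple $(f,g,j)$ is \emph{non-anomalous} if $\cE(\alpha)\in\cO^\times$. The interpolation formula (\cite[Theorem~2.7.4]{KLZ}, \cite[Theorem~6.3]{Loe}), in the form recorded in \cite[\S3.1]{CL}, reads
\begin{equation}\label{eq:interp}
L_\lambda(\theta)=c_\theta\cdot
\begin{cases}
\lambda^{-2i-2}&\text{if $\theta$ has order $p^i>1$,}\\
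\cE(\lambda)&\text{if $\theta=1$.}
\end{cases}
\end{equation}
Here $c_\theta$ is $L(f,g,\theta^{-1},j+1)$ times a non-zero constant independent of $\lambda$. See Remark~\ref{rk:norm} concerning the second line.

\begin{lemma}\label{lem:thetaord}
If $(f,g,j)$ is non-anomalous, then $\Theta_{j,n}=u_nL_\alpha$ in $L[G_n]$ for some $u_n\in\Lambda_n$, which is a unit if $n\ge1$.
\end{lemma}

\begin{proof}
We have $\ord_p\beta=k_f+1$ and $\ord_p\beta_g=k_g+1$. The four factors of $e(\beta)$ thus have the negative valuations $j-k_f-1$, $-1-j$, $j-k_f-k_g-2$ and $k_g-j$, whence $\ord_p(\beta^4e(\beta))=2k_f\ge0$. Since $\delta(\beta)^{-1}\in\cO$, it follows that $t=\beta^4\cE(\beta)/\cE(\alpha)$ lies in $\cO$.

Let $\varepsilon_i\in L[G_n]$ be the idempotent belonging to the characters of order $p^i$. By \eqref{eq:interp},
\[
\beta^{2n+4}L_\beta=w_nL_\alpha,\qquad\text{where}\quad
w_n=t\beta^{2n}\varepsilon_0+\sum_{i=1}^n\alpha^{2i+2}\beta^{2(n-i+1)}\varepsilon_i .
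\]
Now $\varepsilon_0$ is the average over $G_n$, and for $i\ge1$ the element $\varepsilon_i$ is the difference of the averages over the subgroups of orders $p^{n-i}$ and $p^{n-i+1}$. As $p\mid\beta$, we obtain $w_0\in\cO$ and $w_n\in p\Lambda_n$ for $n\ge1$. Take $u_n=(w_n-\alpha^{2n+4})/(\beta^2-\alpha^2)$.
\end{proof}

\begin{remark}\label{rk:norm}
The comparison of Beilinson--Flach classes in \cite[\S3.4]{BLLV} suggests that $\cE(\lambda)$ should be replaced by $e(\lambda)$ in \eqref{eq:interp}. Our theorems hold under either reading. The proof above applies verbatim provided that $e(\alpha)$ is a unit, and this follows from $\cE(\alpha)\in\cO^\times$, as we now check.

If $k_f>0$, then $\delta(\alpha)$ is a unit and we are done. If $k_f=0$, the roots of unity $\epsilon_f(p)\mu^2$ have order prime to $p$ for $p$ large, and always in Theorem~\ref{thmC}. Put $a_\mu=1-1/(\alpha\mu)$ and $b_\mu=1-\epsilon_f(p)\mu/\alpha$. Then $e(\alpha)=\prod_\mu a_\mu b_\mu$, and $\delta(\alpha)$ is a unit times $a_\mu+b_\mu-a_\mu b_\mu$ for either $\mu$. If $e(\alpha)$, and hence $\delta(\alpha)$, were a non-unit, then $a_\mu$ and $b_\mu$ would both be non-units for some $\mu$. This forces $\epsilon_f(p)\mu^2=1$, so $a_\mu=b_\mu$ and $\ord_p\delta(\alpha)=\ord_pa_\mu<\ord_pe(\alpha)$, a contradiction.
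\end{remark}

\subsection{The supersingular case}
In the setting of \S\ref{sec:intross} we have $\beta=-\alpha$ and $\alpha^2=-p$. Let $\log^\pm=p^{-1}\prod(\Phi_m/p)$ be Pollack's logarithms \cite{Pol03}, the product being over all $m\ge1$ with $(-1)^m=\pm1$. The signed Coleman maps and classes of \cite[\S4.2]{CL} are defined, up to an overall sign which affects no ideal, by
\[
R_\lambda=\log^+\Col^++\lambda\log^-\Col^-,\qquad
\BF_\lambda=\log^+\BF_++\lambda\log^-\BF_-,
\]
and $L^{\pm\pm}$ is defined to be $\Col^\pm(\BF_\pm)$.

\begin{lemma}[{cf.\ \cite[Proposition~6.18]{Pol03}, \cite[\S6.2]{CL}}]\label{lem:thetass}
Up to signs, the image of the pair $\bigl((\tom_n^+)^2L^{++},(\tom_n^-)^2L^{--}\bigr)$ in $L[G_n]^2$ is $(p\Theta^+_{0,n},\Theta^-_{0,n})$ for even $n$, and $(\Theta^+_{0,n},p\Theta^-_{0,n})$ for odd $n$.
\end{lemma}

\begin{proof}
By definition $\Theta^\pm_{0,n}=\frac14\alpha^{2n+2}(R_\alpha\pm R_\beta)(\BF_\alpha\pm\BF_\beta)$, so
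\[
\Theta^+_{0,n}=(-p)^{n+1}(\log^+)^2L^{++},\qquad
\Theta^-_{0,n}=(-p)^{n+2}(\log^-)^2L^{--}.
\]
In $L[G_n]$ we have $\Phi_m=p$ for $m>n$. Hence $\log^+=p^{-1-\lfloor n/2\rfloor}\tom_n^+$ and $\log^-=p^{-1-\lceil n/2\rceil}\tom_n^-$, and the lemma follows by substitution.
\end{proof}

\section{Selmer groups with divisible local conditions}\label{sec:selmer}

In this section $B$ is any module as in \S\ref{sec:galois} which satisfies
\begin{description}
\item[(H.0)] $H^0(\QQ,B[\varpi])=H^0(\QQ,B^D/\varpi)=0$.
\end{description}
Since $\Gamma$ is pro-$p$, this implies that $H^0(K_\infty,B)=0$.

\subsection{Selmer groups over $K_\infty$}
Put $H=H^1(\QQ_\Sigma/K_\infty,B)$ and $P=\bigoplus_wH^1(K_{\infty,w},B)$, where $w$ runs over the finitely many non-archimedean places above $\Sigma$.

\begin{defn}
A $\Lambda$-submodule $\cL\subseteq H^1(K_{\infty,p},B)$ is \emph{admissible} if it is divisible and $\corank_\Lambda\cL\ge r-d$. We view $\cL$ inside $P$ and set
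\[
\Sel_\cL=\ker(H\to P/\cL),\qquad\cX_\cL=\Sel_\cL^\vee.
\]
\end{defn}

For $w\nmid p$, the maximal unramified extension of $K_{\infty,w}$ has degree prime to $p$, so $H^1(K_{\infty,w},B)$ contains no non-zero unramified class. The conditions away from $p$ are therefore the usual ones.

\begin{proposition}[Greenberg]\label{prop:greenberg}
If $\cL$ is admissible, then $\Fitt_\Lambda\cX_\cL=\Char_\Lambda\cX_\cL$.
\end{proposition}

\begin{proof}
We may assume that $S=\Sel_\cL$ is cotorsion. By (G3), the module $Q=P/\cL$ has $\Lambda$-corank at most $d$. By (A3), we can choose $x=\gamma-u$ with $u\in1+p\Zp$ such that $S[x]$ and $\cL/x\cL$ are finite and $\corank_\cO Q[x]\le d$. Since $\cL$ is divisible, $x\cL=\cL$, and so $P[x]\to Q[x]$ is onto. By (A2), it is enough to prove that $xS=S$.

Let $\bB$ be the coinduced module of locally constant maps $\Gamma\to B$. By Shapiro's lemma, $H=H^1(G,\bB)$ and $P=\bigoplus_{\ell\in\Sigma}H^1(\QQ_\ell,\bB)$. There is an exact sequence
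\[
0\to B'\to\bB\xrightarrow{\ x\ }\bB\to0,
\]
in which $B'$ is the twist of $B$ by a character $\Gamma\to1+p\Zp$. Thus $B'$ satisfies \textbf{(H.0)} and has the same invariant $d$. Taking cohomology gives
\begin{equation}\label{eq:twist}
H^1(G,B')=H[x],\quad H/xH\hookrightarrow H^2(G,B'),\quad
\bigoplus_{\ell\in\Sigma}H^1(\QQ_\ell,B')\twoheadrightarrow P[x].
\end{equation}

The localization map $\phi:H[x]\to Q[x]$ has finite kernel $S[x]$. Its target has corank at most $d$, while its source has corank $d+\corank_\cO H^2(G,B')$ by (G1). Hence $H^2(G,B')$ and $\coker\phi$ are both finite. The first is divisible by (G1), so it is zero. By (G2) and \eqref{eq:twist}, $\coker\phi$ is then a quotient of $H^1(G,(B')^D)^\vee$. This group is divisible, because $H^1(G,(B')^D)[\varpi]$ is a quotient of $H^0(G,(B')^D/\varpi)=0$. We conclude that $xH=H$ and that $\phi$ is onto.

Now let $s\in S$ and write $s=xc$ with $c\in H$. The image of $c$ in $Q$ is killed by $x$, so it equals $\phi(b)$ for some $b\in H[x]$. Then $c-b\in S$ and $x(c-b)=s$.
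\end{proof}

\subsection{Descent to $K_n$}
Let $\cF\subseteq H^1(K_{n,p},B)$ be a $\Lambda_n$-submodule. We write $\Sel_\cF(K_n)$ for the group of classes in $H^1(\QQ_\Sigma/K_n,B)$ which lie in $\cF$ at $p$, and in the maximal divisible subgroup of the unramified classes at the other primes above $\Sigma$. Let $\res\cF$ be the image of $\cF$ in $H^1(K_{\infty,p},B)$.

\begin{theorem}\label{thm:descent}
Let $\cL$ be admissible, let $\cF$ be divisible, and put $\cL'=\cL+\res\cF$. Then the image in $\Lambda_n$ of
\[
\Char_\Lambda\bigl((\cL'/\cL)^\vee\bigr)\cdot\Char_\Lambda\cX_\cL
\]
is contained in $\Fitt_{\Lambda_n}\Sel_\cF(K_n)^\vee$.
\end{theorem}

\begin{proof}
The exact sequence $0\to\Sel_\cL\to\Sel_{\cL'}\to\cL'/\cL$ shows that the product lies in $\Char_\Lambda\cX_{\cL'}$. The module $\cL'$ is divisible and contains $\cL$, so it is admissible, and $\Char_\Lambda\cX_{\cL'}=\Fitt_\Lambda\cX_{\cL'}$ by Proposition~\ref{prop:greenberg}. Restriction maps $\Sel_\cF(K_n)$ into $\Sel_{\cL'}$, and it is injective because $H^0(K_\infty,B)=0$. Dualize and apply (A1).
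\end{proof}

\section{Results on Fitting ideals}

\subsection{The ordinary case}\label{sec:ord}
Take $B=A(1+j)$. Let $V_f^+\subset V_f$ be the $G_{\Qp}$-stable line given by ordinarity, and let $B^+\subset B$ be the image of $V_f^+\otimes V_g(1+j)$. Let $\cL^\Gr$ be the image of $H^1(K_{\infty,p},B^+)$ in $H^1(K_{\infty,p},B)$, and let $\cF^\Gr_n$ be the image of $H^1(K_{n,p},B^+)_{\mathrm{div}}$ in $H^1(K_{n,p},B)$. The dual Greenberg Selmer groups are
\[
\cX^\Gr_{j,\infty}=\cX_{\cL^\Gr},\qquad\cX^\Gr_{j,n}=\Sel_{\cF^\Gr_n}(K_n)^\vee .
\]
The following Euler system bound is \cite[Theorem~11.6.4 and Proposition~11.2.8]{KLZ}, with the period normalized as in \cite[\S6.1]{CL}. For elliptic curves, see also \cite[Theorem~11.7.4]{KLZ}.

\begin{theorem}[Kings--Loeffler--Zerbes]\label{thm:KLZ}
Assume \textup{\textbf{(H.Ord)}}, or the hypotheses of Theorem~\textup{\ref{thmC}(i)}, which also imply \textup{Hyp(BI)}. If $L_\alpha\ne0$, then $\cX^\Gr_{j,\infty}$ is torsion and $L_\alpha\in\Char_\Lambda\cX^\Gr_{j,\infty}$.
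\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The condition Hyp(BI) includes the irreducibility of $T/\varpi T$, so \textbf{(H.0)} holds. By (G3), $\cL^\Gr$ is divisible, and $H^1(K_{\infty,p},B)/\cL^\Gr$ embeds in the module $H^1(K_{\infty,p},B/B^+)$ of corank $2$. Hence $\cL^\Gr$ is admissible. It contains $\res\cF_n^\Gr$, so Theorems~\ref{thm:descent} and~\ref{thm:KLZ} show that $L_\alpha$ maps into $\Fitt_{\Lambda_n}\cX^\Gr_{j,n}$ for all $n\ge0$. By Lemma~\ref{lem:thetaord}, $\Theta_{j,n}=u_nL_\alpha$. For $n\ge1$, moreover, $u_n$ is a unit and $\nu_n(\Theta_{j,n-1})=\nu_n(u_{n-1})L_\alpha$. The theorem follows.
\end{proof}

\subsection{The supersingular case}\label{sec:ss}
We return to the setting of \S\ref{sec:intross} and take $B=A(1)$. Inertia at $p$ acts trivially on $V_g$, and on $E[p]$ through the two fundamental characters of level two \cite[Proposition~12]{Ser}. Hence neither $B[\varpi]$ nor $B^D/\varpi$ has non-zero $G_{\Qp}$-invariants. This gives \textbf{(H.0)}, and also shows that $H^1(K_{n,p},B)$ injects into $H^1(K_{\infty,p},B)$. We regard this map as an inclusion.

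The Bloch--Kato condition at $p$ is $\cF_n=H^1_f(K_{n,p},T(1))\otimes\Qp/\Zp$, so that $\cX_n^\BK=\Sel_{\cF_n}(K_n)^\vee$. The crystalline Frobenius of $V(1)$ has slope $-1/2$, so $1$ is not an eigenvalue. By \cite[Corollary~3.8.4]{BK}, the exponential map therefore identifies $H^1_f(K_{n,p},V(1))$ with the tensor product of $K_{n,p}$ and the tangent space of $V(1)$, which has dimension $2$ over $L$. The normal basis theorem now gives
\begin{equation}\label{eq:rational}
\cF_n\cong L[G_n]^2/(\text{a $G_n$-stable $\cO$-lattice}).
\end{equation}
We never need to know which lattice occurs.

We next recall the signed conditions of \cite[\S4.2]{CL}, modelled on \cite{Kob}. Put $\cK_m=\Qp(\mu_{p^m})$ and $\Delta=\Gal(\cK_\infty/K_{\infty,p})$, a group of order $p-1$.

\begin{defn}
Let $H^1_\pm(\cK_n,T(1))$ consist of the $y\in H^1_f(\cK_n,T(1))$ such that $\cores_{\cK_n/\cK_{m+1}}(y)$ comes from $H^1_f(\cK_m,T(1))$ whenever $0\le m<n$ and $(-1)^m=\pm1$. Let
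\[
\cL^\pm\subseteq H^1(\cK_\infty,B)^\Delta=H^1(K_{\infty,p},B)
\]
be the $\Delta$-invariant part of the sum over $n$ of the images of $H^1_\pm(\cK_n,T(1))\otimes\Qp/\Zp$. Then $\cX_\infty^\pm=\cX_{\cL^\pm}$.
\end{defn}

\begin{lemma}\label{lem:local}
We have $\tom_n^\pm\cF_n\subseteq\cL^\pm$ for all $n\ge0$, and $\cL^\pm$ is admissible.
\end{lemma}

\begin{proof}
Let $y\in H^1_f(\cK_{n+1},T(1))$ be restricted from $K_{n,p}$. Let $0\le m\le n$ with $(-1)^m=\pm1$, and let $z$ be the corestriction of $y$ to $\cK_{m+1}$. If $m\ge1$, then $\Phi_m$ divides $\tom_n^\pm$ and acts on $H^1_f(\cK_{m+1},T(1))$ as corestriction to $\cK_m$ followed by restriction. So $\tom_n^\pm z$ comes from $H^1_f(\cK_m,T(1))$. The same holds if $m=0$, because $z$ is $\Delta$-invariant and $p\nmid\#\Delta$. Thus $\tom_n^\pm y\in H^1_\pm(\cK_{n+1},T(1))$, which proves the inclusion.

The module $\cL^\pm$ is a direct summand of a divisible module, so it is divisible. For the infinitely many $n\ge1$ with $\Phi_n\nmid\tom_n^\pm$, the inclusion and \eqref{eq:rational} give
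\[
\corank_\cO\cL^\pm[\Phi_n]\ge\corank_\cO(\tom_n^\pm\cF_n)[\Phi_n]=2\deg\Phi_n .
\]
By (A3), $\corank_\Lambda\cL^\pm\ge2=r-d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Lemma~\ref{lem:local}, $(\cL^\pm+\cF_n)/\cL^\pm$ is a quotient of $\cF_n/\tom_n^\pm\cF_n$. By \eqref{eq:rational}, the dual of the latter is $\cO$-free of finite rank and becomes $(L[X]/\tom_n^\pm)^2$ after inverting $p$. Its characteristic ideal is therefore generated by $(\tom_n^\pm)^2$. Theorem~\ref{thm:descent} yields
\[
(\tom_n^\pm)^2\cdot\Char_\Lambda(\cX^\pm_\infty)\cdot\Lambda_n\subseteq\Fitt_{\Lambda_n}\cX_n^\BK .
\]
The left-hand side contains $(\tom_n^\pm)^2L^{\pm\pm}$ by hypothesis, and we conclude by Lemma~\ref{lem:thetass}.
\end{proof}

\subsection{Elliptic curves over number fields}\label{sec:EC}
It remains to compare our Selmer groups with those of $E$.

\begin{proof}[Proof of Theorem~\ref{thmC}]
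The group $J=\Gal(FK_n/K_n)$ has order prime to $p$. Restriction therefore identifies the global and semi-local cohomology of $A(1)$ and $V(1)$ over $K_n$ with the $J$-invariants of their cohomology over $FK_n$, and it does the same for the semi-local spaces $H^1_f(-,V(1))$. As taking $J$-invariants is exact, this also holds for the images of these spaces in the cohomology of $A(1)$, which are the Bloch--Kato conditions. Over $FK_n$, these are the Kummer conditions for $E$ tensored with $\rho^*$ \cite[Example~3.11]{BK}. Hence $\cX_n(E)_{(\rho)}\cong\cX_n^\BK$, which proves (ii).

Suppose that $E$ is ordinary. Over a $p$-adic field, the points of its formal group have finite index among all points, and the rational Tate module of the formal group gives the line $V_f^+(1)$. So $H^1_f(K_{n,p},V(1))$ comes from $H^1(K_{n,p},V_f^+\otimes V_g(1))$, and the Bloch--Kato condition is contained in $\cF_n^\Gr$. Thus $\cX^\Gr_{0,n}$ surjects onto $\cX_n(E)_{(\rho)}$. Finally, $L_\alpha\ne0$ by \eqref{eq:interp}, so the proof of Theorem~\ref{thmA} applies and gives (i).
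\end{proof}

\end{document}
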